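\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{A short proof of the trace theorem for Besov functions in spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that the trace of $B^\alpha_{p,q}(X)$ on a closed set $F$ of codimension $\gamma$ is $B^{\alpha-\gamma/p}_{p,q}(F)$, for $1\leq p,q\leq\infty$ and $\gamma/p<\alpha<1$. To a doubling measure we attach one operator, a series of differences of Lipschitz averages, and we estimate it in the Besov norm of a second measure. Taking the measures of $F$ and $X$ in one order gives the \textsl{Extension theorem}, and taking them in the other gives the \textsl{Restriction theorem}. No covering, partition of unity, potential, interpolation or density argument is involved.
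\end{abstract}

\section{Introduction}

A trace theorem describes what is left of a space of functions on $X$ when its elements are observed only on a subset $F$. The identity $B_1(X)|_F=B_2(F)$ stands for two assertions: restriction to $F$ defines a bounded operator $\mathcal{R}:B_1(X)\to B_2(F)$, and this operator has a bounded linear right inverse $\mathcal{E}$, called an extension operator.

In $\RR^n$, the model case is the loss of half a derivative when an $L^2$-Sobolev function is restricted to a hyperplane. Jonsson and Wallin \cite{JW} replaced the hyperplane by a closed set carrying a measure with $\mu(B(x,r))\sim r^D$, and showed that the $L^p$-based Besov spaces then lose $(n-D)/p$ derivatives.

Marcos \cite{M} carried this result to a space of homogeneous type $(X,d,m)$, in the form
\begin{equation}\label{trace}
B^\alpha_{p,q}(X,m)|_F=B^\beta_{p,q}(F,\mu),\qquad \beta=\alpha-\frac{\gamma}{p},
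\end{equation}
where $m(B)\sim r^\gamma\mu(B)$ for balls of radius $r$ centered in $F$. His extension theorem \cite[Theorem 3.1]{M} covers $1\leq p<\infty$, $1\leq q\leq\infty$ and $\gamma/p<\alpha<1$. It uses a Whitney covering and splits the modulus of continuity into four regions. His restriction theorem \cite[Theorem 5.4]{M} also requires that both measures be Ahlfors regular, $m(X)=\infty$, $p>1$, $q<\infty$, and that $\alpha$ lie below a threshold $\alpha_0<1$. It goes through Bessel-type potentials, a Calder\'on reproducing formula, the $T1$ theorem and real interpolation.

The closest work to ours, and the simplest earlier proof we know, is that of Saksman and Soto \cite{SS}. They remove the threshold, reach exponents below $1$, and point out that the relation between the two measures can replace Ahlfors regularity. They define the spaces by sequences on a graph, the hyperbolic filling, and choose compatible fillings of $X$ and $F$. Both of their operators are series over dyadic scales, and their boundedness is drawn from the theory developed in \cite{So}. The identity $\mathcal{R}\mathcal{E}f=f$ is obtained from the density of Lipschitz functions, and for $q=\infty$ by interpolation. A further theorem is needed to identify their spaces with those of \cite{M}. Fillings are also used for the case $p=q$ in \cite[Lemma 4.1]{KLS}. The limiting case $\alpha=\gamma/p$, $q=1$, which we do not consider, is treated by Chikalov \cite{C}.

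Here we prove \eqref{trace} for $1\leq p,q\leq\infty$ and $\gamma/p<\alpha<1$, working directly with the modulus of continuity. This contains both theorems of \cite{M}; the contribution is the proof. Let $\nu$ be a doubling measure. We take Lipschitz averages $S_kf$ with respect to $\nu$ at scale $2^{-k}$, cutoffs $\psi_k$ at distance $2^{-k}$ from the support of $\nu$, and set
\begin{align*}
Tf=\psi_0S_0f+\sum_{k\geq1}\psi_k\,(S_kf-S_{k-1}f).
\end{align*}
The size and the Lipschitz constant of the $k$-th term are controlled by the oscillation of $f$ at scale $2^{-k}$. If a second measure satisfies $\sigma(B)\leq Cr^\theta\nu(B)$, passing from $L^p(\nu)$ to $L^p(\sigma)$ multiplies these bounds by $2^{-k\theta/p}$, so $T$ shifts the smoothness by $\theta/p$. \emph{The sign of $\theta$ plays no role.} Extension is the case $\theta=\gamma$, and restriction is the case $\theta=-\gamma$.

The pieces of $T$ have a history. Telescoping smooth approximations is the classical method of Nikol'skii \cite{N}, and it also underlies \cite{SS}. Gluing approximations on layers around a set goes back to Gagliardo \cite{Ga}; see \cite{MSS} for metric spaces. Normalizing a Lipschitz bump is the first step in Coifman's approximation of the identity \cite{DJS}. Averages against a doubling measure replace Whitney partitions in \cite{BB,Gu,LN}. No result from these works is used below. Apart from Fubini's theorem and the inequalities of Jensen, Minkowski and Young, we need only Lebesgue's differentiation theorem.

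Section 2 contains the definitions and an inequality for averages. In Section 3 we estimate $T$. Sections 4 and 5 deduce the extension and restriction theorems.

\section{Preliminaries}

Functions are real valued and Borel, balls are open, and $L^1_{loc}$ means integrable on balls. The letter $C$ denotes constants that depend only on the exponents and on the constants in the hypotheses on the measures.

\subsection{The geometric setting}\label{geom}

Let $(X,d)$ be a metric space and $Y\subset X$ a nonempty closed set. We call a Borel measure $\nu$ \textbf{doubling on $Y$} if $\nu(X\setminus Y)=0$ and
\begin{align*}
0<\nu(B(y,2r))\leq C\nu(B(y,r))<\infty,\qquad y\in Y,\ r>0.
\end{align*}
For such a measure and $f\in L^1_{loc}(Y,\nu)$, \textbf{Lebesgue's differentiation theorem} states that $\fint_{B(y,r)}|f-f(y)|\,d\nu\to0$ as $r\to0$, for $\nu$-almost every $y$ (apply \cite[Theorem 1.8]{H} to $|f-c|$, with $c$ rational).

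Throughout, $m$ is doubling on $X$, and $\mu$ is doubling on a closed set $F$. In particular $X$ is separable, so Fubini's theorem applies to Borel functions on $X\times X$. We say that $F$ has \textbf{codimension $\gamma>0$} if, for some $r_*>0$,
\begin{equation}\label{codim}
C^{-1}r^\gamma\mu(B(t,r))\leq m(B(t,r))\leq Cr^\gamma\mu(B(t,r)),\qquad t\in F,\ 0<r<r_*.
\end{equation}
By doubling, each of these inequalities persists for all $r\leq64$ with a larger constant. The hypothesis of \cite[Theorem 3.1]{M} is \eqref{codim} with $r_*=2\operatorname{diam}F$.\footnote{If $F$ is a single point $t$, that hypothesis is empty and that theorem is trivial: take $\mathcal{E}f=f(t)(1-d(\cdot,t))_+$.} If $m$ and $\mu$ are Ahlfors regular of dimensions $N>D>0$, as in \cite[Theorem 5.4]{M}, then both are doubling and \eqref{codim} holds with $\gamma=N-D$.

For $f\in L^1_{loc}(X,m)$ and a function $g$ on $F$, we write $f|_F=g$ when
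\begin{equation}\label{restr}
\lim_{r\to0}\fint_{B(t,r)}|f-g(t)|\,dm=0\qquad\text{for $\mu$-almost every }t\in F.
\end{equation}
This determines $g$ up to a $\mu$-null set, as the limit of the averages of $f$. For continuous $f$ it is the ordinary restriction. Since $m$ is doubling, it is enough to check \eqref{restr} along the radii $r=2^{-k}$.

\subsection{Averages}

Let $\nu$ be doubling on $Y$ and $R>0$. We define
\begin{align*}
A_Rh(x)=\fint_{B(x,R)}|h|\,d\nu\quad\text{if }d(x,Y)<R/2,\qquad A_Rh(x)=0\quad\text{otherwise.}
\end{align*}
Suppose that $d(x,y)<R/2$ with $y\in Y$, and let $z\in Y\cap B(x,R)$. Then $B(y,R/2)\subset B(x,R)\subset B(z,2R)\subset B(y,4R)$, so
\begin{equation}\label{balls}
B(x,R)\subset B(z,2R)\qquad\text{and}\qquad\nu(B(z,2R))\leq C\nu(B(x,R)).
\end{equation}

\begin{lem}\label{av}
Let $\sigma$ be a Borel measure, finite on balls, with $\sigma(B(z,R))\leq\lambda\,\nu(B(z,R))$ for all $z\in Y$. Then for $1\leq p\leq\infty$,
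\begin{align*}
\|A_Rh\|_{L^p(\sigma)}\leq C\lambda^{1/p}\|h\|_{L^p(\nu)}.
\end{align*}
\end{lem}
\begin{proof}
This is clear for $p=\infty$. For $p<\infty$, Jensen's inequality, \eqref{balls} and Fubini's theorem give
\begin{align*}
\int (A_Rh)^p\,d\sigma&\leq C\int\int_{B(x,R)}\frac{|h(z)|^p}{\nu(B(z,R))}\,d\nu(z)\,d\sigma(x)\\
&=C\int|h(z)|^p\,\frac{\sigma(B(z,R))}{\nu(B(z,R))}\,d\nu(z).\qedhere
\end{align*}
\end{proof}

\subsection{Besov spaces}

We use the definition of \cite{GKS,M}. For $\nu$ doubling on $Y$ and $1\leq p<\infty$, the modulus of continuity is
\begin{align*}
E^\nu_pf(r)=\left(\int_Y\fint_{B(x,r)}|f(y)-f(x)|^p\,d\nu(y)\,d\nu(x)\right)^{1/p}.
\end{align*}
For $p=\infty$ it is the $\nu\times\nu$-essential supremum of $|f(y)-f(x)|$ over $d(x,y)<r$. For $s>0$ and $1\leq q\leq\infty$, the space $B^s_{p,q}(Y,\nu)$ is given by the norm
\begin{align*}
\|f\|_{B^s_{p,q}(Y,\nu)}=\|f\|_{L^p(\nu)}+\big\|r^{-s}E^\nu_pf(r)\big\|_{L^q((0,\infty),dr/r)}.
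\end{align*}

For fixed $r$, the map $f\mapsto E^\nu_pf(r)$ is a seminorm, and
\begin{equation}\label{trivial}
E^\nu_pf(r)\leq C\|f\|_{L^p(\nu)}.
\end{equation}
For $p<\infty$ this follows from Lemma \ref{av} with $\sigma=\nu$, applied in $L^1$ to $|f|^p$; for $p=\infty$ it is obvious. Doubling also gives $E^\nu_pf(r)\leq CE^\nu_pf(r')$ for $r\leq r'\leq2r$. Cutting the integral into dyadic intervals, and using \eqref{trivial} for large $r$, we obtain for each fixed $b>0$
\begin{equation}\label{disc}
\|f\|_{B^s_{p,q}(Y,\nu)}\sim\|f\|_{L^p(\nu)}+\big\|\big(2^{ks}E^\nu_pf(b2^{-k})\big)_{k\geq1}\big\|_{\ell^q}.
\end{equation}

\section{A change of measure theorem}\label{change}

Let $\nu$ be doubling on $Y$, and put $r_k=2^{-k}$ for $k\geq0$. The function $\eta(\tau)=\min\{1,(2-\tau)_+\}$ is $1$-Lipschitz, equals $1$ for $\tau\leq1$ and vanishes for $\tau\geq2$. Set
\begin{align*}
\psi_k(x)=\eta\Big(\frac{d(x,Y)}{r_k}\Big),\qquad w_k(x,y)=\eta\Big(\frac{d(x,y)}{5r_k}\Big),
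\end{align*}
and, for $f\in L^1_{loc}(Y,\nu)$ and $d(x,Y)<4r_k$,
\begin{align*}
S_kf(x)=\frac{\int w_k(x,y)f(y)\,d\nu(y)}{\int w_k(x,y)\,d\nu(y)}.
\end{align*}
The denominator is positive, because $B(x,5r_k)$ contains a ball centered in $Y$. The \textbf{operator associated with $\nu$} is
\begin{align*}
Tf=\sum_{k\geq0}u_k,\qquad u_0=\psi_0S_0f,\qquad u_k=\psi_k\,(S_kf-S_{k-1}f)\quad(k\geq1),
\end{align*}
where $u_k=0$ wherever $\psi_k=0$. It is linear and depends on nothing but $\nu$.

\begin{thm}[\textbf{Change of measure}]\label{main}
Let $\nu$ be doubling on $Y$, let $\sigma$ be doubling on $Z$, and suppose that for some $\theta\in\RR$
\begin{equation}\label{comp}
\sigma(B(y,r))\leq Cr^\theta\nu(B(y,r)),\qquad y\in Y,\ 0<r\leq32.
\end{equation}
Let $1\leq p,q\leq\infty$ and $s>0$, and assume that $s'=s+\theta/p$ lies in $(0,1)$. Then for $f\in B^s_{p,q}(Y,\nu)$ the series $Tf$ converges absolutely, both in $L^p(\sigma)$ and $\sigma$-almost everywhere, and
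\begin{align*}
\|Tf\|_{B^{s'}_{p,q}(Z,\sigma)}\leq C\|f\|_{B^s_{p,q}(Y,\nu)}.
\end{align*}
\end{thm}

The proof rests on one pointwise estimate. We abbreviate $M_k=A_{32r_k}$.

\begin{lem}\label{point}
Let $f\in L^1_{loc}(Y,\nu)$, $k\geq0$, $x\in X$ and $c\in\RR$.
\begin{enumerate}
\item[(a)] If $d(x,Y)<3r_k$, then $|S_kf(x)-c|\leq CM_k(f-c)(x)$.
\item[(b)] If $k\geq1$, or if $k=0$ and $c=0$, then for $0<d(x,x')<r_k$,
\begin{align*}
|u_k(x)|\leq CM_k(f-c)(x),\qquad r_k\frac{|u_k(x')-u_k(x)|}{d(x,x')}\leq CM_k(f-c)(x),
\end{align*}
the first inequality being valid whether or not such an $x'$ exists.
\end{enumerate}
\end{lem}
\begin{proof}
Write $r=r_k$, $U=B(x,r)$ and $B=B(x,32r)$. If $d(x,Y)\geq3r$, then $u_k=0$ on $U$. So we may assume that $d(x,y_0)<3r$ for some $y_0\in Y$. The norm
\begin{align*}
\|v\|_U=\sup_U|v|+r\operatorname{Lip}(v|_U)
\end{align*}
satisfies $\|v_1v_2\|_U\leq\|v_1\|_U\|v_2\|_U$, and $\|1/v\|_U\leq\delta^{-1}+\delta^{-2}\|v\|_U$ if $v\geq\delta>0$.

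Let $j\in\{k-1,k\}$, $j\geq0$. For $x'\in U$, the function $w_j(x',\cdot)$ equals $1$ on $B(y_0,r)$ and vanishes outside $B$. Hence $S_jf-c=P/Q$ on $U$, where
\begin{align*}
P=\fint_Bw_j(\cdot,y)\,(f(y)-c)\,d\nu(y),\qquad Q=\fint_Bw_j(\cdot,y)\,d\nu(y),
\end{align*}
and $Q\geq\nu(B(y_0,r))/\nu(B(y_0,35r))\geq1/C$. Since $\|w_j(\cdot,y)\|_U\leq2$ for every $y$, we have $\|P\|_U\leq2M_k(f-c)(x)$ and $\|Q\|_U\leq2$. Therefore
\begin{align*}
\|S_jf-c\|_U\leq CM_k(f-c)(x).
\end{align*}
This contains (a). It also gives (b), because $\|\psi_k\|_U\leq2$, $u_0=\psi_0S_0f$, and $u_k=\psi_k\big((S_kf-c)-(S_{k-1}f-c)\big)$ for $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We bound each term of the series and then add the bounds.

\medskip\noindent\textbf{\textsl{One scale.}}
For $z\in Y$ let
\begin{align*}
g_0(z)=|f(z)|,\qquad g_k(z)=\fint_{B(z,64r_k)}|f-f(z)|\,d\nu\quad(k\geq1),
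\end{align*}
and put $G_k=M_kg_k$ and $a_k=2^{ks}\|g_k\|_{L^p(\nu)}$. For $k\geq1$, Jensen's inequality gives $\|g_k\|_{L^p(\nu)}\leq E^\nu_pf(64r_k)$. So $\|(a_k)\|_{\ell^q}\leq C\|f\|_{B^s_{p,q}(Y,\nu)}$ by \eqref{disc}. By Lemma \ref{av} and \eqref{comp},
\begin{equation}\label{G}
\|G_k\|_{L^p(\sigma)}\leq C2^{-k\theta/p}\|g_k\|_{L^p(\nu)}=C2^{-ks'}a_k.
\end{equation}

Next we claim that
\begin{equation}\label{osc}
\inf_{c\in\RR}M_k(f-c)(x)\leq CG_k(x),\qquad k\geq1,\ x\in X.
\end{equation}
If $d(x,Y)\geq16r_k$, both sides vanish. Otherwise \eqref{balls} gives $M_k(f-f(z))(x)\leq Cg_k(z)$ for every $z\in Y\cap B(x,32r_k)$, and we average over $z$.

Lemma \ref{point}(b), together with \eqref{osc} when $k\geq1$, now shows that for all $k\geq0$
\begin{equation}\label{u}
|u_k(x)|\leq CG_k(x),\qquad|u_k(x')-u_k(x)|\leq C2^kd(x,x')\,G_k(x)\quad\text{if }d(x,x')<r_k.
\end{equation}

\medskip\noindent\textbf{\textsl{Summing the scales.}}
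Since $s'>0$, \eqref{G} and \eqref{u} give the asserted convergence, and $\|Tf\|_{L^p(\sigma)}\leq C\sup_ka_k$. To estimate $E^\sigma_pu_k(r_j)$, we use the second inequality of \eqref{u} when $k\leq j$, and the first one with \eqref{trivial} when $k>j$. In both cases
\begin{align*}
E^\sigma_pu_k(r_j)\leq C\min\{1,2^{k-j}\}\,2^{-ks'}a_k.
\end{align*}
As $E^\sigma_p(\cdot)(r_j)$ is a continuous seminorm on $L^p(\sigma)$, it follows that
\begin{align*}
2^{js'}E^\sigma_p(Tf)(r_j)\leq C\sum_{k\leq j}2^{-(j-k)(1-s')}a_k+C\sum_{k>j}2^{-(k-j)s'}a_k.
\end{align*}
Because $0<s'<1$, the right side is the convolution of $(a_k)$ with a summable sequence. By Young's inequality its $\ell^q$ norm is at most $C\|(a_k)\|_{\ell^q}$, and \eqref{disc} finishes the proof.
\end{proof}

\section{The extension theorem}

In this section we use the notation of Section \ref{change} with $(Y,\nu)=(F,\mu)$.

\begin{thm}[\textbf{Extension theorem}]\label{ext}
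Assume \eqref{codim}, and let $\mathcal{E}$ be the operator associated with $\mu$. For every $f\in L^1_{loc}(F,\mu)$ we have $\mathcal{E}f\in L^1_{loc}(X,m)$ and $\mathcal{E}f|_F=f$. If $1\leq p,q\leq\infty$, $0<\beta<1-\gamma/p$ and $\alpha=\beta+\gamma/p$, then
\begin{align*}
\mathcal{E}:B^\beta_{p,q}(F,\mu)\to B^\alpha_{p,q}(X,m)
\end{align*}
is bounded.
\end{thm}
\begin{proof}
The boundedness is Theorem \ref{main} with $(Z,\sigma)=(X,m)$ and $\theta=\gamma$.

Now let $f\in L^1_{loc}(F,\mu)$. On a ball $B(t,\rho)$, the function $M_kh$ depends only on the values of $h$ in $B(t,\rho+32r_k)$. So Lemma \ref{av}, with $p=1$, gives
\begin{equation}\label{loc}
\int_{B(t,\rho)}M_kh\,dm\leq Cr_k^\gamma\int_{B(t,\rho+32r_k)}|h|\,d\mu.
\end{equation}
Since $|u_k|\leq CM_kf$ and $\gamma>0$, the series $\mathcal{E}f$ converges absolutely, both $m$-almost everywhere and in $L^1(m)$ on each ball.

Fix $t\in F$ and $j\geq0$. On $B(t,r_j)$ we have $\psi_0=\dots=\psi_j=1$, so $u_0+\dots+u_j=S_jf$. By Lemma \ref{point} with $c=f(t)$, almost everywhere on this ball
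\begin{align*}
|\mathcal{E}f-f(t)|\leq|S_jf-f(t)|+\sum_{k>j}|u_k|\leq C\sum_{k\geq j}M_k(f-f(t)).
\end{align*}
Integrating with \eqref{loc}, and then using \eqref{codim} and the doubling of $\mu$, we get
\begin{align*}
\fint_{B(t,r_j)}|\mathcal{E}f-f(t)|\,dm&\leq\frac{Cr_j^\gamma}{m(B(t,r_j))}\int_{B(t,33r_j)}|f-f(t)|\,d\mu\\
&\leq C\fint_{B(t,33r_j)}|f-f(t)|\,d\mu.
\end{align*}
By Lebesgue's differentiation theorem, the right side tends to $0$ as $j\to\infty$ for $\mu$-almost every $t$.
\end{proof}

\section{The restriction theorem}

We now exchange the two measures, and use the notation of Section \ref{change} with $(Y,\nu)=(X,m)$.

\begin{thm}[\textbf{Restriction theorem}]\label{res}
Assume the left inequality in \eqref{codim}, and let $\mathcal{R}$ be the operator associated with $m$. If $1\leq p,q\leq\infty$ and $0<\beta=\alpha-\gamma/p<1$, then
\begin{align*}
\mathcal{R}:B^\alpha_{p,q}(X,m)\to B^\beta_{p,q}(F,\mu)
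\end{align*}
is bounded, and $f|_F=\mathcal{R}f$ for every $f\in B^\alpha_{p,q}(X,m)$. In particular, $\mathcal{R}f$ is the ordinary restriction of $f$ when $f$ is continuous.
\end{thm}
\begin{proof}
Let $x\in X$ and $r\leq32$. Either $\mu(B(x,r))=0$, or $B(x,r)$ contains a point $t\in F$, in which case
\begin{align*}
\mu(B(x,r))\leq\mu(B(t,2r))\leq Cr^{-\gamma}m(B(t,2r))\leq Cr^{-\gamma}m(B(x,r)).
\end{align*}
Thus the boundedness is Theorem \ref{main} with $(Z,\sigma)=(F,\mu)$ and $\theta=-\gamma$.

Here every $\psi_k$ is identically $1$, so the partial sums of $\mathcal{R}f$ are the functions $S_kf$. Also $\sum_k\|G_k\|_{L^p(\mu)}<\infty$ by \eqref{G}. Hence, for $\mu$-almost every $t$, we have $S_kf(t)\to\mathcal{R}f(t)$ and $G_k(t)\to0$. For such $t$, $k\geq1$ and $c\in\RR$,
\begin{align*}
\fint_{B(t,32r_k)}|f-\mathcal{R}f(t)|\,dm\leq M_k(f-c)(t)+|c-S_kf(t)|+|S_kf(t)-\mathcal{R}f(t)|.
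\end{align*}
We apply Lemma \ref{point}(a) to the middle term and take the infimum over $c$. By \eqref{osc}, the left side is at most $CG_k(t)+|S_kf(t)-\mathcal{R}f(t)|$, which tends to $0$.
\end{proof}

By Theorems \ref{ext} and \ref{res}, $\mathcal{R}\mathcal{E}f=\mathcal{E}f|_F=f$ for $f\in B^\beta_{p,q}(F,\mu)$. We have therefore proved the following.

\begin{thm}[\textbf{Trace theorem}]
Let $m$ be doubling on the metric space $X$, and let $\mu$ be doubling on a closed set $F$ of codimension $\gamma>0$. For $1\leq p,q\leq\infty$ and $\gamma/p<\alpha<1$,
\begin{align*}
B^\alpha_{p,q}(X,m)|_F=B^{\alpha-\gamma/p}_{p,q}(F,\mu).
\end{align*}
The restriction and extension operators are linear and bounded, and they do not depend on $p$, $q$ or $\alpha$.
\end{thm}

\end{document}
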